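# Complete Erasure of Spurious Memories in the Neuro-flow Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract** – It is proved that sleep with a suitably tuned primacy effect removes every spurious attractor of the neuro-flow dynamics, while all of $p=\alpha N$ random memories are retained. The critical load is obtained exactly. It can be brought arbitrarily close to $8/9$ for logistic neurons, and to $1$ for sigmoids with a sharper knee.

## 1. INTRODUCTION

A network of the Hopfield type [1] with $N$ neurons usually has many attractors besides its $p$ learning patterns, and it has long been proposed that sleep removes them [2,3]. Tatsuno and Aizawa [4] studied this question in their neuro-flow dynamics. Their simulations with $N=100$ and $p=10$ showed that sleep strengthens the earliest memories (the primacy effect) and suppresses spurious ones. However, the spurious states disappeared completely only where a single memory was left.

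Other theories of sleep retain many more memories. The unlearning of Plakhov and Semenov [5] and the dreaming rule of Fachechi, Agliari and Barra [6] lead to the projection matrix [7]. These rules and their successors [8,9] give retrieval up to $p/N\approx1$, but the analyses do not exclude other attractors. Graded neurons are known to reduce the number of spurious states [10,11]. For finite $p$, mixture states are unstable above the temperature $0.46$ [12]. The work closest to ours is that of Marzban and Viswanathan [13], who found, again for finite $p$, that one heavier pattern lowers this temperature. The idea that a strong pattern destabilizes mixtures is theirs. At extensive load, the effect of such a pattern on the retrieval states was studied in [14]. We know of no published proof that a graded network of this kind is free of spurious attractors when $p$ is proportional to $N$, where the spin-glass states must also be excluded.

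In this paper we give such a proof. We add an unlearning term and a replay of the first pattern to the sleep rule of [4], and show that almost every initial flow then converges to a memory. We also find the exact load at which this property fails. For the rule of [4] without the added terms, we obtain of order $N/\ln N$ memories with no spurious attractor.

## 2. MODEL OF THE RECALL PROCESS

For a fixed connection matrix $w$, the flow from the $j$th to the $i$th neuron obeys [4]

$$X_{ij}(t+1)=w_{ij}\,f_T\Big(\sum_l X_{jl}(t)-h_j\Big).\tag{1}$$

The diagonal of $w$ is retained, as in [4]. We take $h_i=\frac12\sum_jw_{ij}$ and

$$f_T(u)=\tfrac12[1+\phi(u/2T)],\qquad \phi'=1-\phi^{2k},\quad\phi(0)=0,\tag{2}$$

where $k$ is a positive integer. For $k=1$ this is the logistic function used in [4]. The function $\phi$ is odd, analytic, increasing and strictly concave for $u>0$. Its range is $(-1,1)$ and its derivatives are bounded. In terms of $x_i=(\sum_jX_{ij}-h_i)/2T$ and $\theta=4T$, equation (1) becomes

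$$x(t+1)=\mathcal T x(t),\qquad \mathcal Tx=\theta^{-1}w\,\phi(x).\tag{3}$$

We assume $0<\theta<1$.

Functions and products of vectors are taken componentwise. We write $\langle v\rangle=N^{-1}\sum_iv_i$ and $\|v\|=\langle v^2\rangle^{1/2}$. The Euclidean and maximum norms are $|v|_2$ and $|v|_\infty$, and matrices carry the operator norm. The letters $c$ and $K$ denote positive constants independent of $N$.

The components $\xi_i^\mu=\pm1$ of the patterns are independent and unbiased, and $p/N\to\alpha<1$. Statements about random patterns hold with probability tending to one. Let $\Xi$ be the $N\times p$ matrix of the patterns and $L$ their span. Let $P$ and $P_1$ be the orthogonal projections on $L$ and on $\xi^1$. As usual, $\xi^\mu$ and $-\xi^\mu$ represent the same memory.

The matrices $w$ used in equation (3) are symmetric and non-negative with range $L$, so every orbit enters $L$ in one step. On $L$ we put $M=\theta w^{-1}$ and use the standard Lyapunov function of analog networks (cf. [10]),

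$$F(x)=\tfrac12\langle x\,Mx\rangle-\langle\Phi(x)\rangle,\qquad\Phi'=\phi.\tag{4}$$

For $x'=\mathcal Tx$ we have $\nabla F(x)=M(x-x')$, and the convexity of $\Phi$ gives

$$F(x)-F(x')\ge\tfrac12\langle(x-x')\,M(x-x')\rangle.$$

Thus $F$ decreases strictly unless $x'=x$, and by at least a fixed multiple of $\|\nabla F(x)\|\,\|x-x'\|$. For an analytic $F$, every bounded sequence with these properties converges [15]. Hence every orbit tends to a fixed point.

We call a fixed point $x$ a *stable state* if

$$\langle v\,Mv\rangle\ge\langle\phi'(x)v^2\rangle\qquad\text{for all }v\in L.\tag{5}$$

Marginal states are included. The Jacobian $M^{-1}P\,\mathrm{diag}\,\phi'(x)$ is invertible on $L$ everywhere, and it has an eigenvalue above $1$ where (5) fails. For a smooth map with an everywhere invertible Jacobian, the points which converge to linearly unstable fixed points form a null set [16]. The map $X(0)\mapsto x(1)\in L$ is a submersion, so the preimage of this set is also null. Therefore *almost every initial flow converges to a stable state*, and our task is to list these states.

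## 3. EXTENSION OF THE SLEEP RULE

The extended Hebb rule of [4] is

$$w_{ij}(t+1)=Aw_{ij}(t)+BX_{ij}(t+1)+C\xi_i^\mu\xi_j^\mu,\tag{6}$$

with $C=0$ during sleep. We suppose instead that the sleeping neurons fire at random and that the first pattern is replayed. The flow is then $X_{ij}=w_{ij}\sigma_j$ with independent unbiased $\sigma_j\in\{0,1\}$, and the net inflow is $I_i=\sum_jX_{ij}-h_i$. With the unlearning term of [5], our rule is

$$w_{ij}(t+1)=Aw_{ij}(t)+B\,\overline{X_{ij}}+C\xi_i^1\xi_j^1-D\,\overline{I_iI_j},\tag{7}$$

where the bar is the average over $\sigma$. These averages are $w_{ij}/2$ and $(w^2)_{ij}/4$. Putting $A+B/2=1+r$, $D=4r$ and $C=rg(1+g)/N$, we obtain

$$w(t+1)=w(t)+r\,[\,w(t)-w(t)^2+g(1+g)P_1\,].\tag{8}$$

For $g=0$ this is the reinforcement and removal of [6] at a constant rate. We call $g\ge0$ the strength of the primacy.

Let us show that the matrix converges to

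$$w^*=P+gP_1.\tag{9}$$

Suppose that the eigenvalues of $w(0)$ on $L$ lie in a fixed interval $[w_-,w_+]$, with $0<w_-\le1$ and $w_+\ge1+g$. This holds for the Hebb matrix $\Xi\Xi^{\mathsf T}/N$ (see Section 5). Take $0<r\le1/(2w_+)$.

The function $u+r(u-u^2)$ is increasing on $[0,w_+]$, and its value at $w_+$ is at most $w_+-rg(1+g)$. Hence the eigenvalues never exceed $w_+$. They are bounded below by the iterates of $w_-$ under this function, so they exceed $3/4$ after a bounded number of steps. The difference $Z=w-w^*$ satisfies

$$Z(t+1)=\Big[\frac{1+r}2-rw(t)\Big]Z(t)+Z(t)\Big[\frac{1+r}2-rw^*\Big].$$

On $L$ the two brackets then have norms at most $\frac12-\frac r4$ and $\frac12-\frac r2$. Thus $\|Z\|$ contracts by the factor $1-3r/4$ at each step.

To state the results, let $a_g$ be the positive root of $\theta u=(1+g)\phi(u)$, and put

$$a=a_0,\quad m=\phi(a),\quad\chi=\phi'(a)=1-m^{2k},\quad \ell=\sup_{u\ne a}\frac{\phi(u)-m}{u-a}.$$

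The slope in the last expression exceeds $\theta$ exactly when $-a<u<0$, and $\chi<\theta<\ell<1$. The critical values are

$$g_c=\frac\theta\chi-1,\qquad\alpha_c=\frac{\theta-\chi}{\ell-\chi},\qquad\alpha_0=\frac{\theta-\chi}{1-\chi}<\alpha_c.\tag{10}$$

We distinguish a precise matrix (Case 1) from an approximate one (Case 2).

### 3.1. Case 1

Suppose that $\|w-w^*\|\le1/N$, which is reached after $O(\ln N)$ steps of sleep. Our main result is the first of the following statements.

**(I)** *Let $\alpha<\alpha_c$. There is $g_-<g_c$, depending only on $k,\theta,\alpha$, such that for each $g\in(g_-,g_c)$ the network has exactly $2p$ stable states $\pm x^1,\dots,\pm x^p$. They satisfy $\operatorname{sign}x_i^\mu=\xi_i^\mu$ for all $i$ and $\mu$, and each attracts a ball $\|x-x^\mu\|\le c$. Almost every initial flow converges to one of them.*

**(II)** *Let $\alpha_c<\alpha<1$. For each $g\in[0,g_c)$ there are at least $2(p-1)N$ spurious attractors.*

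**(III)** *Let $g>g_c$ and $w=w^*$. For arbitrary patterns, the only stable states are $\pm a_g\xi^1$.*

Thus $\alpha_c$ is the sharp limit of storage without spurious states in this model. Statement (III) is the counterpart of the one-memory phase observed in [4].

We always have $\alpha_c>1/2$. Indeed, $|\phi(u)-\chi u|\le(\theta-\chi)a$ on $[-a,a]$, which gives $\ell-\chi<2(\theta-\chi)$.

When $\theta\to1$ we have $a\to0$. For $k=1$ the chord from $a$ to $\zeta a$ has the slope $1-(1+\zeta+\zeta^2)a^2/3+O(a^4)$. To this order $\theta$, $\chi$ and $\ell$ are $1-a^2/3$, $1-a^2$ and $1-a^2/4$. For general $k$ we have $1-\theta\sim a^{2k}/(2k+1)$ and $1-\chi\sim a^{2k}$. Hence

$$\alpha_c\to\frac89\quad(k=1),\qquad\qquad\alpha_0\to\frac{2k}{2k+1}\quad(\text{all }k).\tag{11}$$

Consequently *every load $\alpha<1$ is covered by (I)* for suitable $k$ and $\theta$.

### 3.2. Case 2

Suppose only that $\|w-w^*\|\le\epsilon$ for a constant $\epsilon$. This is reached after a sleep whose length is independent of $N$.

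**(IV)** *Let $\alpha<\alpha_0$. There is $g_-<g_c$ such that, for each $g\in(g_-,g_c)$ and all sufficiently small $\epsilon$, the conclusions of (I) hold, except that a fraction at most $K\epsilon^2$ of the signs of each $x^\mu$ may be wrong.*

The next three sections prove these statements.

## 4. PRIMACY EFFECT ON THE STABLE STATES

Since $\phi$ is odd, we may multiply the $i$th component of every vector by $\xi_i^1$, so that $\xi^1=\mathbf 1=(1,\dots,1)$. Let $x$ be a stable state for $w^*$, and put $s=\phi(x)$ and $G=\theta x-s$. The fixed-point equation is $\theta x=Ps+g\langle s\rangle\mathbf 1$. We take its scalar products with $\mathbf 1$ and $x$, and use $v=\mathbf 1$ in (5). This gives

$$\langle G\rangle=g\langle s\rangle,\qquad\operatorname{Cov}(x,G)\le0,\qquad\langle\phi'(x)\rangle\le\frac\theta{1+g}.\tag{12}$$

The covariance is actually zero, but the inequality will be needed for a limit below. The third condition corresponds to the eigenvalue used in [13].

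These conditions involve only the distribution of the numbers $x_i$. Let us therefore regard $x$ as an arbitrary random variable of finite variance, with $\langle\cdot\rangle$ as the expectation. We prove the following.

*If $g\ge g_c$ and (12) holds, then either $x$ is a constant $\pm a_g$, or $g=g_c$ and $x=\pm a$ with equal probabilities.*

By equation (2), $x=\sum_{j\ge0}s^{2kj+1}/(2kj+1)$. Hence $G$ is an odd function of $s$, convex for $s\ge0$, with $G(m)=0$ and $G'(m)=g_c$. It is negative on $(0,m)$ and increases to infinity on $(m,1)$. Moreover, $G/s$ is a convex function of $s^{2k}$. With $\zeta=s/m$, its tangent at $\zeta=1$ gives

$$\frac Gs\ge\frac{g_c}{2k}(\zeta^{2k}-1).\tag{13}$$

In particular,

$$b_0:=\max_{|s|\le m}|G|\le\frac{g_cm}{2k}\max_{0\le\zeta\le1}\zeta(1-\zeta^{2k})\le\frac{g_cm}{2k+1}.\tag{14}$$

By symmetry we may assume that $b=\langle G\rangle\ge0$.

First let $b>b_0$. Then $G-b$ vanishes at a single point $x=u$, where it passes from negative to positive values. Since $\langle(x-u)(G-b)\rangle=\operatorname{Cov}(x,G)\le0$, the variable $x$ equals the positive constant $u$. The first condition in (12) gives $u=a_g$.

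Next let $b\le b_0$. From $\theta\operatorname{Cov}(x,G)=\operatorname{Cov}(s,G)+\operatorname{Var}G$ we obtain $\langle sG\rangle\le b^2/g\le b^2/g_c$. The third condition in (12) gives $\langle\zeta^{2k}\rangle\ge1$. Therefore the even function

$$R=sG-\frac{m^2g_c}{2k}(\zeta^{2k}-1)\tag{15}$$

satisfies $g_c\langle R\rangle\le b^2$, that is,

$$\langle\,g_cR-2bG+b^2\,\rangle\le0.\tag{16}$$

We claim that

$$g_cR>\min(G^2,\,2b_0|G|)\qquad\text{for }|s|\ne m.\tag{17}$$

This is clear at $s=0$. For $s>0$, inequality (13) gives $R\ge(s^2-m^2)G/s$. If $0<s<m$, it follows that $R>(m-s)|G|$. Convexity gives $|G|\le g_c(m-s)$, so $g_cR>G^2$.

If $s>m$, put $\omega=R/(mG)$, so that $\omega\ge\zeta-1/\zeta>0$. When $\omega>2/(2k+1)$, inequality (14) gives $g_cR>2b_0G$. Otherwise define $\tau\ge\zeta$ by $\tau-1/\tau=\omega$. Solving (15) for $G$, we find

$$\frac{G^2}{g_cR}=\frac{\zeta^{2k}-1}{2k\,\omega(\zeta-\omega)}\le\frac{\tau^{2k}-1}{2k\,\omega(\tau-\omega)}=\frac1{2k}\sum_{j=1}^k\tau^{2j}.\tag{18}$$

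The inequality holds because $(\zeta^{2k}-1)/(\zeta-1)$ and $(\zeta-1)/(\zeta-\omega)$ both increase with $\zeta$ for fixed $\omega<1$. Now $2\ln\tau\le\omega\le2/(2k+1)$. By convexity, $k^{-1}\sum_je^{2j/(2k+1)}$ is at most the mean of $e^u$ over $[1/(2k+1),1]$. That mean is at most the mean over $[1/3,1]$, which is $\frac32(e-e^{1/3})<2$. So the right side of (18) is below $1$, and (17) is proved.

Since $2bG-b^2\le\min(G^2,2b_0|G|)$, the quantity averaged in (16) is positive for $|s|\ne m$. It equals $b^2$ for $|s|=m$. Hence $|s|=m$ almost surely and $b=0$. Conditions (12) then give $\langle s\rangle=0$ and $g=g_c$, as asserted.

The states $\pm a_g\mathbf 1$ are stable because $\phi'(a_g)<\theta/(1+g)$. This completes the proof of (III).

The conclusion survives a small perturbation, uniformly in $N$ and in the patterns. *For every $\eta>0$, if $|g-g_c|$ and $\|w-w^*\|$ are small enough, each stable state satisfies*

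$$\|x\mp a_g\mathbf 1\|\le\eta,\qquad\text{or else}\qquad\big\|\,|x|-a\,\big\|\le\eta\ \text{ and }\ |\langle x\rangle|\le\eta.\tag{19}$$

Suppose there were a sequence of counterexamples with $g\to g_c$ and $\|w-w^*\|\to0$. Since $\|x\|\le\|w\|/\theta$, we may assume that the distributions of the $x_i$ converge weakly. We may also assume that $\langle x^2\rangle$ tends to the second moment of the limit plus some $d\ge0$. The averages of $x$, $s$, $xs$ and $\phi'(x)$ converge by uniform integrability. The limit thus satisfies (12) at $g=g_c$, with $\operatorname{Cov}(x,G)=-\theta d$. In both alternatives found above $G$ is constant, so $d=0$. The second moments therefore converge, and (19) holds eventually, a contradiction.

## 5. SUBSPACE OF THE RANDOM PATTERNS

By (19), the components of a stable state have nearly constant modulus. We now show that such a vector of $L$ is close to a pattern, and that no vector of $L$ is concentrated on a few neurons. *For every $\eta>0$ there is $\delta>0$ with the following properties.*

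**(a)** $|\langle\xi^\mu\xi^\nu\rangle|\le N^{-1/3}$ for all $\mu\ne\nu$.

**(b)** For every set $J$ of at most $\delta N$ neurons, the eigenvalues of the submatrix $P_{JJ}$ lie within $\eta$ of $\alpha$. In particular, $\|1_Jv\|^2\le(\alpha+\eta)\|v\|^2$ for $v\in L$, where $1_J$ is the indicator of $J$.

**(c)** If $v\in L$ and $\|\,|v|-1\,\|\le\delta$, then $\|v\mp\xi^\mu\|\le\eta$ for some $\mu$ and some sign.

These properties are unaffected by the change of signs in Section 4. Property (a) follows from Hoeffding's inequality. Property (c) is an approximate form of Odlyzko's theorem [17].

We use two known estimates for an $n\times p$ matrix of independent signs. Its singular values lie within $K\sqrt p+u$ of $\sqrt n$ with probability at least $1-2e^{-cu^2}$ [18]. If $p/n$ stays below a constant less than $1$, the smallest one exceeds $c\sqrt n$ with probability at least $1-2e^{-cn}$ [19]. In particular,

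$$c|q|_2\le\|\Xi q\|\le K|q|_2\qquad(q\in\mathbb R^p).\tag{20}$$

To prove (b), let $\Xi_J$ consist of the rows in $J$, and put $\Gamma=\Xi_{J^c}^{\mathsf T}\Xi_{J^c}$. Then

$$P_{JJ}=Y(1+Y)^{-1},\qquad Y=\Xi_J\Gamma^{-1}\Xi_J^{\mathsf T}.$$

There are at most $(e/\delta)^{\delta N}$ sets $J$. For small $\delta$, the second estimate therefore gives $\|\Gamma^{-1}\|\le K/N$ for all of them.

For a fixed Euclidean unit vector $y$, the vector $z=\Xi_J^{\mathsf T}y$ is independent of $\Gamma$. Its components are independent, centred and uniformly subgaussian, with variance $1$. Given $\Gamma$ with the above bound, the Hanson–Wright inequality [20] yields, for $0<\rho<1$,

$$\Pr\big(|z^{\mathsf T}\Gamma^{-1}z-\operatorname{tr}\Gamma^{-1}|>\rho\big)\le2\exp\Big[-c\min\Big(\frac{\rho^2}{\operatorname{tr}\Gamma^{-2}},\frac\rho{\|\Gamma^{-1}\|}\Big)\Big]\le2e^{-c\rho^2N}.$$

We sum over $J$ and over a $\frac14$-net of at most $9^{\delta N}$ vectors $y$. For $\delta$ small in terms of $\rho$, this gives $\|Y-\operatorname{tr}\Gamma^{-1}\|\le2\rho$ for all $J$.

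The matrix $\Gamma^{-1}-(\Xi^{\mathsf T}\Xi)^{-1}$ has rank at most $\delta N$ and norm at most $K/N$, so its trace is at most $K\delta$. Hence all eigenvalues of all $P_{JJ}$ lie within $2\rho+K\delta$ of one number independent of $J$. So does $p/N$, which is the mean of the $P_{ii}$. This proves (b).

To prove (c), write $v=\Xi q$, so that $|q|_2\le K$. We separate large and small coefficients, in the manner of [19]. Put $q=q'+q''$, where $q''$ keeps the components of modulus at most $N^{-1/4}$. Fix a small $\rho>0$. We first show that $|q''|_2<\rho$ if $\delta$ is small enough.

The set $\{|q|_2\le K,\ |q''|_2\ge\rho\}$ contains a $\delta$-net of at most $(K/\delta)^p$ points. If $q$ lies in this set, then some net point $\tilde q$ and some sign vector $\varsigma$ satisfy $\|\Xi\tilde q-\varsigma\|\le d$, where $d=K\delta$. For a fixed pair, Markov's inequality bounds the probability of this event by

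$$e^N\prod_i\mathbb E\exp\Big[-\frac{((\Xi\tilde q)_i-\varsigma_i)^2}{d^2}\Big]\le\Big[\frac{e\,(d+KN^{-1/4})}\rho\Big]^N.\tag{21}$$

Here we conditioned on $\Xi\tilde q'$ and used the Berry–Esseen theorem. It shows that the distribution function of $(\Xi\tilde q'')_i$ is within $KN^{-1/4}/\rho$ of a Gaussian one with variance at least $\rho^2$. The sum of (21) over the net and the $2^N$ sign vectors is at most $(K/\rho)^N\delta^{N-p}$ for large $N$. Since $\alpha<1$, it tends to zero for a sufficiently small $\delta\le\rho$.

Thus $|q''|_2<\rho$. With $\psi(u)=\min(1,|\,|u|-1|)$, it follows from (20) that $\langle\psi(\Xi q')\rangle\le K\rho$. The vector $q'$ has at most $K\sqrt N$ non-zero components, and the bounded vectors of this kind have a $\rho$-net of $e^{o(N)}$ points. Hoeffding's inequality applies to all these points simultaneously. Hence $q$ is within $2\rho$ of a net point $\tilde q$ whose random sign sum $U=\sum_\mu\pm\tilde q_\mu$ satisfies $\mathbb E\psi(U)\le K\rho$.

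The last step is a qualitative form of the theorem of Friedgut, Kalai and Naor [21]. As $\rho\to0$, we have $|U|\to1$ in probability, while $\mathbb EU^8$ is bounded by Khintchine's inequality. Therefore

$$\mathbb EU^2=|\tilde q|_2^2\to1,\qquad\mathbb EU^4=3|\tilde q|_2^4-2\sum_\mu\tilde q_\mu^4\to1.$$

It follows that $\max_\mu\tilde q_\mu^2\ge\sum_\mu\tilde q_\mu^4/|\tilde q|_2^2\to1$. So $q$ is close to a signed coordinate vector, and (20) gives (c).

## 6. ERASURE OF THE SPURIOUS STATES

We prove (I) and (IV) together. Put $\lambda=\ell$ and $\epsilon=1/N$ in Case 1, and $\lambda=1$ in Case 2. With $\Delta=\theta-\chi$, the assumption on the load is

$$\alpha(\lambda-\chi)<\Delta.\tag{22}$$

Let $\bar x^1=a_g\mathbf 1$, and $\bar x^\mu=a\xi^\mu$ for $\mu\ge2$. Given $\eta>0$, take $g$ close to $g_c$ and $\epsilon$ small. By (19) and (c), every stable state is then, up to sign, within $\eta$ of some $\bar x^\mu$. We must show that each of these neighbourhoods contains exactly one stable state.

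Suppose that $\|x-\bar x^\mu\|\le\eta$ and $\|x'-\bar x^\mu\|\le\eta$. In Case 1 suppose also that $|x'-\bar x^\mu|_\infty\le2\eta$. Write $\phi(x)-\phi(x')=\Lambda\,(x-x')$, where $\Lambda_i$ is the mean of $\phi'$ between $x_i'$ and $x_i$. Let $J$ be the set where $x$ or $x'$ differs from $\bar x^\mu$ by more than $\sqrt\eta$. Since $\phi'$ is Lipschitz,

$$0\le\Lambda\le\chi+(\lambda-\chi)1_J+K\sqrt\eta,\qquad|J|\le2\eta N.\tag{23}$$

This includes $\mu=1$. Indeed, $\phi'\le\chi$ on $[a,\infty)$, so the chords from $a_g$ also have slopes at most $\ell$.

First we reduce the problem to the span $\Pi$ of $\mathbf 1$ and $\xi^\mu$. This space consists of all functions of $\xi^\mu$, so $\phi$ maps it into itself. Let $x$ be a fixed point within $\eta$ of $\bar x^\mu$, let $x'$ be its projection on $\Pi$, and put $z=x-x'$. By (a), $|x'-\bar x^\mu|_\infty\le2\eta$. Also $w^*z=z$ and $\langle z\,\phi(x')\rangle=0$. Hence

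$$\theta\|z\|^2=\langle z\,w\phi(x)\rangle\le\langle\Lambda z^2\rangle+\epsilon\|z\|.$$

For small $\eta$, relations (22), (23) and (b) give $\langle\Lambda z^2\rangle\le(\theta-c)\|z\|^2$. Therefore

$$\|z\|\le K\epsilon.\tag{24}$$

Next we locate the stable states in $\Pi$. For $\mu\ge2$, write $x'=u\mathbf 1+v\xi^\mu$. Let $\epsilon\to0$ and $N\to\infty$ at fixed $g$. By (5), (24) and (a), any limit of $(u,v)$ is a critical point, with non-negative Hessian, of

$$F_2(u,v)=\frac{\theta u^2}{2(1+g)}+\frac{\theta v^2}2-\frac{\Phi(v+u)+\Phi(v-u)}2.$$

Near $(0,a)$, the equation $\partial_vF_2=0$ has a unique solution $v(u)=a+\phi''u^2/(2\Delta)+O(u^4)$. It is even and independent of $g$. Here and in (25) the derivatives of $\phi$ are taken at $a$. The function $F_1(u)=F_2(u,v(u))$ has the expansion

$$F_1(u)=F_1(0)+\frac12\Big(\frac\theta{1+g}-\chi\Big)u^2-\kappa u^4+\cdots,\qquad\kappa=\frac{\Delta\phi'''+3\phi''^2}{24\Delta},\tag{25}$$

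in which only the quadratic term depends on $g$.

Equation (2) gives $\phi''=-2km^{2k-1}\chi$ and $\phi'''\ge-2k(2k-1)m^{2k-2}\chi^2$. Since $\Delta<m^{2k}$, we have $\Delta\phi'''>-\phi''^2$, so $\kappa>0$. At a small critical point $u\ne0$,

$$F_1''=F_1''-F_1'/u=-8\kappa u^2+O(u^4)<0.$$

Thus, in a neighbourhood independent of $g$, the only possible limit is $(0,a)$. For $\mu=1$ the limiting equation is $\theta u=(1+g)\phi(u)$, whose only nearby root is $a_g$.

We now fix $\eta$ small enough for these two steps, then $g_-$, and then $g\in(g_-,g_c)$. We have shown that *every stable state is, up to sign, arbitrarily close to some $\bar x^\mu$ when $\epsilon$ is small and $N$ is large.*

Finally we show that $\mathcal T$ contracts near $\bar x^\mu$. Apply (23) with a smaller radius $\eta_1$. For $v=u\mathbf 1+z\in L$ with $\langle z\rangle=0$, we have $\|1_Jv\|\le\sqrt{2\eta_1}\,|u|+\|1_Jz\|$. Hence (b) gives

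$$\langle v\,Mv\rangle-\langle\Lambda v^2\rangle\ge\Big(\frac\theta{1+g}-\chi\Big)u^2+[\Delta-\alpha(\lambda-\chi)]\,\|z\|^2-\gamma\|v\|^2,\tag{26}$$

where $\gamma$ can be made arbitrarily small with $\eta_1$ and $\epsilon$. The first two coefficients are positive, by $g<g_c$ and (22). So the right side is at least $c\|v\|^2$.

The operator $M^{-1}P\,\mathrm{diag}\,\Lambda$ on $L$ is self-adjoint for the norm $\|v\|_M=\langle v\,Mv\rangle^{1/2}$. By (26) its spectrum lies in $[0,1-c]$. For all pairs in $L$ covered by (23) with the radius $\eta_1$, we obtain

$$\|\mathcal Tx-\mathcal Tx'\|_M\le(1-c)\|x-x'\|_M.\tag{27}$$

We also need an approximate fixed point. For $w^*$ and $\mu\ge2$, the fixed-point equations in $\Pi$ depend on the patterns only through $\langle\xi^\mu\rangle$. When this average vanishes, they have the solution $(0,a)$, which is non-degenerate for every $g<g_c$. By (a) and the implicit function theorem, $w^*$ has a fixed point $y^\mu$ with $|y^\mu-\bar x^\mu|_\infty=O(N^{-1/3})$. We put $y^1=\bar x^1$. For the actual matrix $w$,

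$$\|\mathcal Ty^\mu-y^\mu\|\le\epsilon/\theta.\tag{28}$$

### 6.1. Case 1

In the ball $\|x-y^\mu\|_M\le K/N$ of $L$ we have $|x-y^\mu|_\infty=O(N^{-1/2})$, so (27) holds for all pairs. By (28) the ball is invariant for large $K$. It therefore contains a fixed point $x^\mu$. This point has the signs of $\xi^\mu$, and it is stable by (26).

We may now take $x'=x^\mu$ in (27). It follows that $x^\mu$ attracts a ball in $L$ of radius independent of $N$. Since $\mathcal T$ is Lipschitz, it also attracts such a ball in $\mathbb R^N$. Up to sign, every stable state lies in one of these balls, and so it equals $x^\mu$. Together with Section 2, this proves (I).

To prove (II), let $\alpha_c<\alpha<1$ and $0\le g<g_c$. The number $\lambda_\alpha=\chi+\Delta/\alpha$ lies between $\theta$ and $\ell$. The function $\phi(u)-m-\lambda_\alpha(u-a)$ is therefore negative somewhere in $(-a,0)$. It is convex for $u<0$ and tends to $+\infty$ as $u\to-\infty$. Hence there is $u<0$ with

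$$\phi(u)-m=\lambda_\alpha(u-a),\qquad\phi'(u)<\lambda_\alpha.\tag{29}$$

Choose $\mu\ge2$ and a neuron $i$. By symmetry we may suppose that $\xi_i^\mu=1$. Let $e_i$ be the coordinate vector, and put $v=(u-a)Pe_i/P_{ii}$. Property (b), for sets of one and two neurons, gives $P_{ii}\to\alpha$, $|v|_2=O(1)$ and $\max_{j\ne i}|v_j|\to0$. Also $|P_1v|_2=O(N^{-1/2})$, because $P\mathbf 1=\mathbf 1$. With errors measured in $|\cdot|_2$, uniformly in $i$ and $\mu$, equation (29) yields

$$\phi(y^\mu+v)-\phi(y^\mu)=\chi v+\frac\Delta\alpha(u-a)e_i+o(1).$$

Since $\|w-w^*\|\le1/N$, we have $|My^\mu-P\phi(y^\mu)|_2=O(N^{-1/2})$. The Euclidean gradient of $NF$ at $y^\mu+v$ is therefore

$$\Delta v-\frac\Delta\alpha(u-a)Pe_i+o(1)=o(1).$$

Consider a Euclidean ball of small fixed radius about this point. There (26) applies to $\Lambda=\phi'(x)$, with $J=\{i\}$ and $\lambda=\max(\chi,\phi'(u))$. This $\lambda$ satisfies (22), by (29). Thus $NF$ is uniformly strongly convex in the ball, and it has a non-degenerate minimum within $o(1)$ of the centre.

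The minimum is an attractor whose signs differ from those of $\xi^\mu$ exactly at $i$. By (a), these attractors and their negatives are distinct and spurious. This proves (II).

### 6.2. Case 2

Here (27) holds for all pairs near $\bar x^\mu$. For small $\epsilon$, it follows from (28) that $\mathcal T$ is a contraction of a ball of fixed radius about $y^\mu$. Its fixed point $x^\mu$ is stable and satisfies $\|x^\mu-y^\mu\|\le K\epsilon$. At most $K\epsilon^2N$ of its signs are therefore wrong. Other stable states are excluded as in Case 1, and (IV) follows.

Statement (IV) has two consequences which need no unlearning. The constants in its proof can be chosen uniformly for $\alpha\le\alpha_0/2$, and [18] gives $\|\Xi\Xi^{\mathsf T}/N-P\|\le K\sqrt\alpha+o(1)$. Hence *the Hebb matrix in which the first pattern has the weight $1+g$, with $g_-<g<g_c$, has no spurious attractor up to a positive load.*

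The second consequence concerns the original rule (6). Take $A+B=1$ with $0<A<1$, and $p\le N/(17\ln N)$. During learning and sleep, let $h_i=0$ and let $f_T$ be the step function with $f_T(0)=1/2$. The flow follows equation (1) with $w_{ij}(t)$. Starting from $w=X=0$, we present $\xi^1$ twice and then each other pattern once.

The first two steps give $w_{ij}=C(1+g)\xi_i^1\xi_j^1$ with $g=A+B/2$. As observed in [4], the active neurons then form the set $S$ on which $\xi^1$ takes its majority sign. Its size is $n>N/2$. While $S$ remains the active set, the columns of $w$ in $S$ accumulate without decay, and the others decay by the factor $A$. The inflow to neuron $i$ is

$$C\Big[\pm(1+g)n+\sum_\mu\sum_{j\in S}\xi_i^\mu\xi_j^\mu\Big],$$

where the plus sign holds on $S$ and $\mu\ge2$ runs over the patterns already learned.

The terms with $j=i$ occur only on $S$ and are positive. By Hoeffding's inequality, the remaining sum exceeds $n$ in modulus with probability at most $2e^{-N/(4p)}$. This bound still tends to zero after multiplication by $Np$. Thus $S$ stays the active set throughout learning and the subsequent sleep with $C=0$.

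In the limit of long sleep, $S$ becomes an autonomous network. Its matrix is $Cn$ times the weighted Hebb matrix above, for $n$ neurons and a vanishing load. The value $g_c$ varies continuously from $0$ to $\infty$ as $\theta$ goes from $1$ to $0$. We can therefore choose $\theta$ with $\frac12<g_c<1$, and then $A$ with $g=(1+A)/2\in(g_-,g_c)$. Let recall use the graded neurons and thresholds of Section 2, with $4T=Cn\theta$. By (IV), *all $p$ memories survive on $S$, and no spurious attractor does.*

## 7. SUMMARY

We have shown that the primacy effect can itself cause the erasure of spurious memories. Just below the strength $g_c$, every fixed point other than a memory is unstable, and the spurious basins have volume zero. This holds up to the sharp load $\alpha_c$ of equation (10), which can be brought arbitrarily close to $1$. Above $g_c$, only the first memory remains.

Several questions are left open. The interval $(g_-,g_c)$ and the guaranteed basin radius are independent of $N$, but they come from compactness arguments and may be small. We have not determined how the volume is shared among the memories, and the first one may take most of it. For logistic neurons the limit $8/9$ is approached at low gain, where the recalled signs are exact but the contrast $m$ is weak. Finally, rule (7) uses averaged activity and a prescribed replay. A mechanism which tunes $g$ towards $g_c$ autonomously remains to be found.
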